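\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\textnormal{Prob}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{que*}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp tails for spectral gaps]{Sharp tails for the spectral gap of random Belyi surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Brooks-Makover random surface has spectral gap greater than $\frac14-n^{-c}$ with probability $1-\frac{\mathfrak c}{n}+O(n^{-3/2})$. Here $c>0$, and $\mathfrak c$ is a positive rational number given by a finite sum over subgroups of the modular group. We also expand the lower tail of the gap to all orders, and show that the gap survives a conditioning which makes the systole logarithmic.
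\end{abstract}
\maketitle

\section{Introduction}
The spectral gap of a closed hyperbolic surface $X$ is the Laplacian eigenvalue $\lambda_1(X)$ that follows $\lambda_0(X)=0$. By Huber \cite{Hub74}, it is at most $\frac14+o(1)$ as the genus $g$ grows. Buser \cite{Bus84} conjectured that $\frac14$ is attained in the limit, and Hide-Magee \cite{HM23} proved this. The same behavior is now known to be typical in the three main models of random surfaces.\\

\noindent\emph{Weil-Petersson Model}: Anantharaman-Monk \cite{AM25} obtained the bound $\frac14-\epsilon$, and Hide-Macera-Thomas \cite{HMT25} made the error polynomially small in $g$. Very recently, He-Sun-Wu \cite{HSW26} showed that more than $83\%$ of surfaces of large genus have $\lambda_1>\frac14$.\\

\noindent\emph{Covering Model}: For the new spectrum of a random cover of a closed surface, the bound $\frac14-\epsilon$ is due to Magee-Puder-van Handel \cite{MPvH25}. A polynomial error is due to Hide-Macera-Thomas \cite{HMTcov}.\\

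\noindent\emph{Brooks-Makover Model}: Brooks-Makover \cite{BM04} obtained a non-explicit uniform gap. Shen-Wu \cite{SW25} proved that $\lambda_1>\frac14-\frac{c}{\log n}$ with probability tending to $1$. Their proof bounds the exceptional probability by $O(1/\log n)$.\\

Recall the last model. Glue the sides of $2n$ oriented ideal triangles, midpoint to midpoint, according to a uniformly random pairing. This gives a cusped hyperbolic surface $S^O$, and filling in its cusps gives a Belyi surface $S^C$. We write $\Prob$ for the probability, and put $\lambda_1(S^C)=0$ if $S^C$ is disconnected or has genus at most $1$.

Set $\Gamma=\textnormal{PSL}(2,\mathbb Z)$. For a subgroup $\Lambda<\Gamma$, let $\delta(\Lambda)$ be its critical exponent and $a(\Lambda)$ its index in its normalizer in $\Gamma$. Our main result makes the error in the theorem of Shen-Wu polynomial and determines the exceptional probability.

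\begin{theorem}\label{mt-1}
There exist universal constants $c,\epsilon_0>0$ such that, uniformly for $n^{-c}\le\epsilon\le\epsilon_0$,
\[
\Prob\Big(\lambda_1(S^C)>\frac14-\epsilon\Big)=1-\frac{\mathfrak c}{n}+O(n^{-3/2}),
\qquad \mathfrak c=\frac5{36}+\frac16\sum_{\Lambda}\frac1{a(\Lambda)}.
\]
The sum is over the conjugacy classes of free subgroups $\Lambda<\Gamma$ of rank two that have no parabolic element and satisfy $\delta(\Lambda)>\frac12$. There are finitely many such classes, and $\mathfrak c\ge\frac{11}{36}$.
\end{theorem}

\noindent The term $\frac5{36}$ comes from disconnected surfaces. In \cite{SW25} the gap of $S^C$ is bounded below by that of $S^O$, whereas here the compactification is essential. For $S^O$ the corresponding sum diverges, since every non-elementary Fuchsian group with a parabolic element has $\delta>\frac12$ \cite{Bea68}.

The method also describes the rest of the lower tail. Let $\Lambda<\Gamma$ be free, of finite rank and of infinite index. Fill in the cusps of $\Lambda\backslash\H$, and let $\lambda_0(\Lambda)$ be the bottom of the spectrum of the resulting complete hyperbolic surface. Let $\Sigma$ be the countable set of all these numbers.

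\begin{theorem}\label{mt-2}
Fix $\lambda\in(0,\frac14)\setminus\Sigma$.
\begin{enumerate}
\item There are rational numbers $a_j(\lambda)$ such that for every fixed $r\ge1$,
\[\Prob\big(\lambda_1(S^C)\le\lambda\big)=\sum_{j=1}^r\frac{a_j(\lambda)}{n^j}+O(n^{-r-1}).\]
\item There are groups $\Lambda$ as above with $\lambda_0(\Lambda)\le\lambda$. Let $r+1$ be their least rank. Those of rank $r+1$ form finitely many conjugacy classes, and summing over these,
\[\Prob\big(0<\lambda_1(S^C)\le\lambda\big)=\frac1{(6n)^r}\sum_\Lambda\frac1{a(\Lambda)}+O(n^{-r-1/2}).\]
\end{enumerate}
\end{theorem}

Apart from small subgraphs, everything that can go wrong in our proof of the gap has stretched exponentially small probability. We may therefore condition on very rare events. Let $\mathcal G_n(b)$ be the event that every cusp of $S^O$ has width (number of triangle corners) greater than $n^b$, and that every closed geodesic of $S^O$ is longer than $b\log n$.

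\begin{theorem}\label{mt-3}
There exist universal constants $b,c>0$ such that $\mathcal G_n(b)\ne\emptyset$ for large $n$ and
\[
\Prob\Big(\lambda_1(S^C)>\frac14-n^{-c},\ \ \textnormal{sys}(S^C)\ge\frac b2\log n\ \Big|\ \mathcal G_n(b)\Big)=1-O(n^{-3/2}).
\]
\end{theorem}

\noindent In particular, there are closed surfaces of arbitrarily large genus with both a logarithmic systole and a nearly optimal gap. For other random surfaces with logarithmic systole, see Liu-Petri \cite{LP23}.

That outlying eigenvalues are caused by small subgraphs, called \emph{tangles}, was discovered by Friedman \cite{Fri08} for random regular graphs. For graphs and random permutations, the order of magnitude of the tail was studied further by Friedman-Kohler \cite{FK19}, by Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV24}, and by Parraud \cite{Par26}. These are the closest precedents for Theorem \ref{mt-2}.

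Our exponent $c$ is small, and we have computed neither it nor the numerical value of $\mathfrak c$. Random matrix theory suggests the scale $n^{-2/3}$ (see \cite{HMT25,HSW26}), which the present method does not reach.
\begin{que*}
Does Theorem \ref{mt-1} hold for every $c<\frac23$?
\end{que*}

\noindent\textbf{Strategy on the proof of Theorem \ref{mt-1}.}
By Talagrand's inequality \cite{Tal95}, with overwhelming probability a pairing can be turned into a typical one by changing edges on which a given eigenfunction is small. Its use with weights given by an eigenvector goes back to Alon-Krivelevich-Vu \cite{AKV02}. We apply it twice.

First, we truncate the cusps and deduce from the strong convergence theorem of \cite{SW25} that a typical truncated surface has a polynomially accurate gap. A delocalized eigenfunction with eigenvalue below $\frac14-n^{-c}$ could be moved to such a surface. Hence it must be large on some triangle.

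Next, we expose a neighborhood of that triangle and complete it to an infinite surface $Z$. Conditioning on a neighborhood in this way is in the spirit of \cite{BHY19}. If the eigenvalue is far from the spectrum of the filled surface $\overline Z$, we carry the Green function of $\overline Z$ to a typical surface by the polynomial method of \cite{CGTV24}. Talagrand's inequality then shows that the eigenfunction is small on the triangle. So every small eigenvalue comes from some $\overline Z$ (Proposition \ref{p-structure}), and it remains to count these surfaces.\\

\noindent\textbf{Plan of the paper.}
Section \ref{s-bm} introduces the local models and compares compactified metrics. Sections \ref{s-trunc} and \ref{s-local} carry out the two steps above. Section \ref{s-proof} proves the three theorems. The Appendix contains two estimates on $\H$.

Throughout, $\Delta\ge0$, and $C,c$ are positive universal constants that may change from line to line. Integrals and norms refer to the metric \emph{before} the cusps are filled in, and $\|\cdot\|$ is the $L^2$ norm.

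\section{Brooks-Makover Model and its local models}\label{s-bm}
\subsection{Tiled surfaces and patches}
A \emph{tiled surface} is obtained by gluing in pairs all sides of a finite or countable family of oriented ideal triangles, matching midpoints and orientations. A glued pair of sides is an \emph{edge}. The connected tiled surfaces are the quotients of $\H$, with its Farey tiling, by torsion-free subgroups of $\Gamma$. We write $\sigma$ for the random pairing, $S=S^O$ and $\overline S=S^C$.

The height $\hgt(z)=\max_{\gamma\in\Gamma}\im\gamma z$ descends to every tiled surface $X$, and $\log\hgt$ is $1$-Lipschitz. Each component of $\{\hgt>1\}$ is a horoball or a \emph{cusp} $\{y>1\}/(z\sim z+k)$ of width $k$. For $A\subset X$ set $A_Y=A\cap\{\hgt\le Y\}$. A point of a triangle lies within $\log\hgt+C$ of the center of that triangle.

A \emph{configuration} $B$ is a finite set of $|B|$ triangles with some pairs of sides glued. Its \emph{excess} $\ex(B)$ is its number of edges $e$ minus $|B|$. A \emph{copy} of $B$ in $X$ consists of distinct triangles of $X$ together with edges of $X$ that join them as in $B$. The expected number of copies in $S$ is
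\begin{equation}\label{e-count}
\frac1{|\Aut B|}\cdot\frac{\prod_{0\le i<|B|}(6n-3i)}{\prod_{0\le i<e}(6n-2i-1)}=\frac{1+O_B(1/n)}{|\Aut B|\,(6n)^{\ex(B)}}.
\end{equation}

A \emph{patch} is a connected configuration with at least one free side. Attaching a tiled half-plane to each free side gives a tiled surface $Z_B$, which we call a \emph{model} of excess $\ex(B)$. Models of excess $r$ correspond to conjugacy classes of free subgroups $\Lambda<\Gamma$ of rank $r+1$ and infinite index. For $r\ge1$, a model $Z$ has a smallest patch $B$ with $Z_B=Z$. This is its \emph{core}, and $|\Aut B|=a(\Lambda)$.

Let $d_B$ be the distance in $Z_B$ to the set of centers of the triangles of $B$. Let $B[R]\subset Z_B$ be the patch formed by the triangles that meet $\{d_B\le R\}$. Their centers satisfy $d_B\le2R+C$, so $|B[R]|\le Ce^{2R}|B|$. A copy of $B$ in a connected $X$ extends to a covering $Z_B\to X$. We call it \emph{$R$-isolated} if this covering sends distinct triangles of $B[R]$ to distinct triangles.

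\begin{lemma}\label{l-basic}
\begin{enumerate}
\item The probability that $S$ has at least $K$ cusps is at most $Cn^22^{-K/2}$.
\item The expected number of sets of $2i$ triangles glued only among themselves is at most $\binom ni^{-1}$. Moreover, $S$ is disconnected with probability $\frac5{36n}+O(n^{-2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Expose the edges one at a time. The free sides form boundary cycles. Let $N$ be the number of completed cusps plus the number of boundary cycles of length one. Gluing sides of different cycles does not increase $N$. Gluing sides of the same cycle increases $N$ by at most $2$, and only if they are within two steps of each other. With $m$ free sides, this has probability at most $\frac4{m-1}$. So the final value satisfies $\E[2^{N/2}]\le\prod_{m=2,4,\dots,6n}(1+\frac4{m-1})\le Cn^2$.

(2). The expectation equals $\binom{2n}{2i}\binom{3n}{3i}/\binom{6n}{6i}\le\binom ni^{-1}$. For $i=1$ it is $\frac5{36n}+O(n^{-2})$. The terms with $2\le i\le n/2$ sum to $O(n^{-2})$, and this also bounds the expected number of pairs of components with two triangles.
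\end{proof}

\begin{lemma}[Talagrand]\label{l-tal}
Let $\sigma$ be a uniform pairing of a finite set, let $\mathcal A$ be a set of pairings of probability at least $\frac12$, and let $t>0$. Outside an event of probability at most $2e^{-t}$, for all nonnegative weights $(\alpha_e)_{e\in\sigma}$ there is $\sigma'\in\mathcal A$ with
\[\sum_{e\in\sigma\setminus\sigma'}\alpha_e\le6\sqrt t\,\Big(\sum_{e\in\sigma}\alpha_e^2\Big)^{1/2}.\]
\end{lemma}
\begin{proof}
By \cite[Theorem 5.1]{Tal95}, a uniform permutation $\pi$ and any set $A$ of permutations satisfy $\E\exp(d(\pi,A)^2/16)\le1/\mathbb P(A)$, where
\[d(\pi,A)=\sup_{\|\alpha\|_2\le1}\ \min_{\pi'\in A}\sum_{\pi(i)\ne\pi'(i)}\alpha_i.\]
Let $\sigma$ consist of the pairs $\{\pi(2i-1),\pi(2i)\}$, and give both positions the weight of their pair.
\end{proof}

\subsection{Comparison of metrics}
Let $X$ be a model, or a finite connected tiled surface of genus at least $2$. Let $\overline X$ be the complete hyperbolic surface obtained by filling in its cusps. Its metric is $\rho_X$ times that of $X$, and $0<\rho_X\le1$ by the Schwarz lemma. Its eigenfunctions satisfy $\Delta\psi=\mu\rho_X\psi$ on $X$.

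For a model $Z=Z_B$ we have
\begin{equation}\label{e-poincare}
\|f\|\le C|B|^2\|\nabla f\|\qquad(f\in H^1(Z)).
\end{equation}
Indeed, the Neumann spectrum of a half-plane starts at $\frac14$, so $\|f\|_{L^2(Z\setminus B)}\le2\|\nabla f\|$. One then applies the Poincar\'e inequality for two adjacent triangles along paths of at most $|B|$ steps.

Points have zero capacity and energy is conformally invariant. Thus $H^1(Z)$ and $H^1(\overline Z)$ are both the completion of $C_c^\infty(Z)$ in the norm $\|\nabla f\|$, and
\begin{equation}\label{e-bottom}
\lambda_0(Z)\overset{\mathrm{def}}{=}\inf\Spec\overline Z=\inf_{f\in C_c^\infty(Z)}\frac{\int|\nabla f|^2}{\int\rho_Zf^2}>0.
\end{equation}
The spectrum of $\overline Z$ below $\frac14$ consists of finitely many eigenvalues \cite{LP82}. If $\delta$ is the critical exponent of $\overline Z$, then $\lambda_0(Z)=\delta(1-\delta)$ when $\delta>\frac12$, and $\lambda_0(Z)=\frac14$ otherwise \cite{Sul87}. In particular, $\lambda_0(Z)=\frac14$ if $\pi_1(\overline Z)$ is trivial or cyclic.

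The comparison theorem of Brooks \cite{Bro99} needs wide cusps. We use the following substitute.

\begin{proposition}\label{p-compare}
Let $X$ be as above, with at most $k$ cusps, where $k\ge2$. Let $R\ge C\log k$.
\begin{enumerate}
\item If $X=Z_B$, then $1-\rho_X\le k^Ce^{-R/2}$ outside $B[R]$.
\item If $B$ is $R$-isolated in $X$, then $0\le\rho_{Z_B}-\rho_X\le k^Ce^{-R/4}$ on $\{d_B\le R/2\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $v=-\frac12\log\rho_X\ge0$ satisfies $-\Delta v=1-\rho_X$, so it is subharmonic. Its flux into each puncture is $2\pi$. An end of infinite area is conformally an annulus $\{r_0<|w|<1\}$. There $v\to0$ as $|w|\to1$, because two complete hyperbolic metrics on such an end are asymptotic. So the mean of $v$ over $|w|=r$ has nonpositive derivative at some $r$ arbitrarily close to $1$. Green's formula gives
\begin{equation}\label{e-area}
\int_X(1-\rho_X)\le2\pi k.
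\end{equation}
Hence every embedded disc of radius $r_1=\log k+C$ contains a point where $v\le1$. Since $0\le-\Delta v\le2v$, Harnack's inequality gives $v\le k^C$ at its center, and therefore $v\le k^C(1-\rho_X)$ there. Suppose the injectivity radius at $z$ is at least $r\ge r_1+1$. The mean value inequality on the disc of radius $r-r_1$ and \eqref{e-area} give
\begin{equation}\label{e-inj}
v(z)\le k^Ce^{-r}.
\end{equation}

Next, a point $z\in Z_B$ outside the cusps has injectivity radius at least $d_B(z)/2-C$. To see this, take a loop through $z$ of length at most $d_B(z)-2C$. If it misses $B$, it lies in a half-plane. If it meets $B$, it does so at a point so high that the whole loop stays in $\{\hgt>1\}$, hence in a horoball. In both cases it is contractible. Now \eqref{e-inj} proves (1).

For (2), the covering $Z_B\to X$ extends to a holomorphic map $\overline{Z_B}\to\overline X$, so $\rho_X\le\rho_{Z_B}$. Let $\Omega\subset\overline{Z_B}$ be the union of $\{d_B<R/2\}$ and the filled cusps. It is relatively compact, and the map is injective on it. Thus $w=\frac12\log(\rho_{Z_B}/\rho_X)$ is smooth on $\Omega$. It is subharmonic, since $-\Delta w=\rho_{Z_B}-\rho_X$. The disc of radius $R/4-C$ about a point of $\partial\Omega$ embeds in $X$, so $w\le v\le k^Ce^{-R/4}$ on $\partial\Omega$. The maximum principle gives (2).
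\end{proof}

\section{Truncated surfaces}\label{s-trunc}
\subsection{A Robin form}
For a tiled surface $X$ and large $Y$, define
\[\Q_Y(f)=\int_{X_Y}\Big(|\nabla f|^2-\frac14|f|^2\Big)-\frac12\int_{\partial X_Y}|f|^2ds.\]
The trace inequality bounds the boundary term by $C\|f\|\,\|f\|_{H^1}$, with both norms taken over $Y/2\le\hgt\le Y$. For real $f$ and $a$,
\begin{equation}\label{e-square}
f_y^2-a(1-a)f^2/y^2=(f_y-af/y)^2+\partial_y(af^2/y).
\end{equation}
Integrating this with $a=\frac12$ above height $Y$ gives
\begin{equation}\label{e-discard}
\Q_Y(f)\le\int_X\Big(|\nabla f|^2-\frac14f^2\Big)\qquad(f\in H^1(X)).
\end{equation}
The next two statements are proved in the Appendix.

\begin{lemma}\label{l-horo}
Let $0<\eta\le1$, $Y\ge2$ and $m\in\H$. For a component $h$ of $\partial\H_Y$, set $I(h)=\int_he^{-(1+\eta)d(m,z)}ds(z)$. If $m$ and $h$ lie in the same component of $\{\hgt>1\}$, then $I(h)\le C\min(1,\hgt(m)/Y)$. The sum of $I(h)$ over all other $h$ is at most $C/(\eta Y)$.
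\end{lemma}

\begin{proposition}\label{p-plane}
For large $Y$ and all $f\in H^1(\H_Y)$, we have $\Q_Y(f)\ge-Y^{-1/3}\|f\|^2$.
\end{proposition}

On a truncated triangle $T_Y$, fix a smooth partition of unity $(\chi_a)$ indexed by the sides, with $\chi_a=1$ near the side $a$. In the three corners take functions of $x$ alone, so that $|\nabla^j\chi_a|\le CY^j$ for $j\le2$. For a set $E$ of edges, put $\zeta_E=1-\sum\chi_a$, summed over the sides that belong to edges in $E$. Then $\zeta_Ef$ remains a function on the surface after these sides are reglued in any way. Writing $T\sim E$ if $T$ has such a side, we have
\begin{equation}\label{e-cut}
|\Q_Y(\zeta_Ef)-\Q_Y(f)|\le CY^2\sum_{T\sim E}\|f\|^2_{H^1(T_Y)}.
\end{equation}

\subsection{The gap of a typical truncated surface}
The group $\Gamma$ permutes the $6n$ sides. Let $\pi=1\oplus\pi_0$ be the associated representation, and let $\pi_{\rm reg}$ be the regular representation. Functions on $S$ are the maps $F:\H\to\C^{6n}$ with $F(\gamma z)=\pi(\gamma)F(z)$; see \cite[Theorem 2.8]{SW25}. We use the following result.

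\begin{theorem}[{\cite[Theorem 4.9]{SW25}}]\label{t-sw}
Let $x=\sum x_\gamma\otimes\gamma\in M_d(\C)\otimes\C[\Gamma]$ be self-adjoint, with $m(x)$ nonzero terms, all of word length at most $|x|$. For every $\epsilon>0$,
\[\Prob\big(\|\pi_0(x)\|\ge(1+\epsilon)\|\pi_{\rm reg}(x)\|\big)\le\frac{Cd\,|x|^{217}m(x)^{217}}{n\epsilon^{217}}.\]
\end{theorem}

\begin{proposition}\label{p-typical}
Let $C\le Y\le n^c$. With probability at least $\frac12$, the form $\Q_Y$ on $H^1(S_Y)$ has at most one eigenvalue below $-2Y^{-1/3}$.
\end{proposition}
\begin{proof}
The form splits according to $\pi=1\oplus\pi_0$.

\emph{The part $\pi_0$.} The rectangle $W=\{|x|<1,\ \frac12<y\le Y\}$ meets $\gamma W$ only for $\gamma$ in a fixed finite set. Let $\mathcal K\subset H^1(\H_Y)$ consist of the functions that vanish outside $W$. Choose a smooth $\chi\in\mathcal K$ with bounded Euclidean derivatives and $\sum_\gamma\chi\circ\gamma=1$. For $v\in\mathcal K\otimes\C^{6n-1}$, put $\mathcal Pv=\sum_\gamma\pi_0(\gamma)\,v\circ\gamma^{-1}$. The map $\mathcal P$ has norm at most $C$ in $H^1$, and $\mathcal P(\chi F)=F$.

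Let $F$ be an eigenfunction of $\Q_Y$ in this part, with negative eigenvalue and $\|F\|=1$. The trace inequality gives $\|F\|_{H^1}\le C$, and elliptic regularity gives $\|F\|_{H^2}\le Y^C$. Let $\mathcal K_d\subset\mathcal K$ be the space of piecewise linear functions on a grid of mesh $Y^{-C}$. It is not random, and its dimension is $d\le Y^C$. For a fine enough grid, there is $v\in\mathcal K_d\otimes\C^{6n-1}$ with
\[\|v-\chi F\|_{H^1}\le Y^{-1},\qquad\|v\|_{H^1}\le CY.\]

Let $q=\Q_Y+Y^{-1/3}\|\cdot\|^2$, and define operators $x_\gamma$ on $\mathcal K_d$ by $\langle f,x_\gamma g\rangle_{H^1}=q(f,g\circ\gamma^{-1})$. Then $x=\sum x_\gamma\otimes\gamma$ is self-adjoint, has a fixed finite support, and $\|x_\gamma\|\le C$. Unfolding gives $q(\mathcal Pv)=\langle v,\pi_0(x)v\rangle$. The same identity for $\pi_{\rm reg}$ computes $q$ on $\H_Y$, so Proposition \ref{p-plane} gives $0\le\pi_{\rm reg}(x)\le C_0$ for a constant $C_0$.

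Apply Theorem \ref{t-sw} to $2C_0-x$ with $\epsilon=Y^{-3}$. With probability at least $1-Y^C/n\ge\frac12$, we get $\pi_0(x)\ge-2C_0Y^{-3}$. Then $q(F)\ge-C/Y$, and so $\Q_Y(F)\ge-2Y^{-1/3}$.

\emph{The trivial part.} Suppose that $\Q_Y(f)\le-2Y^{-1/3}\|f\|^2$ on a two-dimensional space of functions on the truncated modular surface. On this space $\|f\|_{H^1}\le C\|f\|$. In the cusp write $f=f_0(y)+f_1$, where $f_1$ has mean zero on horocycles. The $L^2$ norm of $f_1$ on $y\ge Y/2$ is at most $C\|f\|/Y$. Cutting off $f_1$ between heights $Y/2$ and $Y$ therefore increases $\Q_Y(f)$ by at most $C\|f\|^2/Y$.

Now extend the function above $Y$ by $f_0(Y)(y/Y)^{1/2-\kappa}$. As $\kappa\downarrow0$, the two sides of \eqref{e-discard} become equal. We obtain a two-dimensional space on the modular surface with Rayleigh quotients below $\frac14$. This is impossible, since its only spectrum below $\frac14$ is the simple eigenvalue $0$ \cite[Theorem 3.38]{Ber16}.
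\end{proof}

\subsection{Localization of eigenfunctions}
From now on, eigenfunctions are real and normalized by $\|\psi\|=1$ in the cusped metric.

\begin{proposition}\label{p-local}
There is a constant $C_1$ with the following property. Let $n^{-c}\le\epsilon\le c$. Each triangle contains a fixed family of at most $\epsilon^{-C_1}$ subsets, called cells, of height at most $\epsilon^{-C_1}$, such that the following holds outside an event of probability at most $2e^{-1/\epsilon}$. If $S$ is connected with at most $1/\epsilon$ cusps, and $\psi$ is an eigenfunction of $\overline S$ with eigenvalue $\mu\in(0,\frac14-\epsilon]$, then $|\int_D\psi|\ge\epsilon^{C_1}$ for some cell $D$.
\end{proposition}
\begin{proof}
Put $Y=\epsilon^{-4}$. Apply Lemma \ref{l-tal} with $t=1/\epsilon$ to the event $\mathcal A$ of Proposition \ref{p-typical}.

Since $\int\rho_S\psi=0$, every $f\in\textnormal{span}(1,\psi)$ satisfies $\int|\nabla f|^2\le\mu\int\rho_Sf^2\le\mu\|f\|^2$. By \eqref{e-discard}, $\Q_Y(f)\le-\epsilon\|f\|^2$. Also $|\int\psi|=|\int(1-\rho_S)\psi|\le(2\pi/\epsilon)^{1/2}$ by \eqref{e-area}. As $S$ has area $2\pi n$, it follows that $\|a+b\psi\|^2\ge c(na^2+b^2)$.

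Suppose that $|\psi|\le\epsilon^{10}$ on $S_{2Y}$. Interior elliptic estimates on $\H$ give $|\nabla\psi|\le C\epsilon^{10}$ on $S_Y$. The weights
\[\alpha_e=\sum_{T\sim e}\Big(\|\psi\|^2_{H^1(T_Y)}+\frac1n\Big)\]
have sum at most $C$ and maximum at most $C\epsilon^{20}$. So there is $\sigma'\in\mathcal A$ such that $E=\sigma\setminus\sigma'$ has weight at most $C\epsilon^{19/2}$. By \eqref{e-cut},
\[\Q_Y(\zeta_Ef)\le(-\epsilon+C\epsilon^{3/2})\|f\|^2\qquad(f\in\textnormal{span}(1,\psi)).\]
The functions $\zeta_Ef$ form a two-dimensional space on the surface of $\sigma'$. Since $Y^{-1/3}=\epsilon^{4/3}$, this contradicts $\sigma'\in\mathcal A$.

Hence $|\psi|>\epsilon^{10}$ somewhere on $S_{2Y}$. A unit disc in $\H$ centered at height at most $2Y$ covers its image at most $CY$ times, so $|\nabla\psi|\le CY^{1/2}=C\epsilon^{-2}$ there. It suffices to divide $T_{2Y}$ into cells of diameter at most $\epsilon^{13}$ and area at least $\epsilon^C$.
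\end{proof}

\section{Small eigenvalues and local models}\label{s-local}
\subsection{Approximate Green functions}
In this subsection $K$ is large, $B$ is a patch with $|B|\le K$, and $Z=Z_B$. We let $u$ be the indicator function of a subset $D$ of one triangle of $B$, of height at most $K$. We assume that
\begin{equation}\label{e-nonres}
0\le\lambda\le\tfrac14-\tfrac1K,\qquad\textnormal{dist}(\lambda,\Spec\overline Z)\ge\tfrac1K.
\end{equation}

\begin{lemma}\label{l-green}
There are $Y\in[K^3,K^C]$ and $\varphi_0\in H^2(Z)$, supported in $Z_{Y/2}$, such that
\[\|\varphi_0\|_{H^2}\le K^C,\qquad\|(\Delta-\lambda\rho_Z)\varphi_0-u\|\le K^{-2}.\]
\end{lemma}
\begin{proof}
In the energy inner product on $H^1(Z)$, the operator $\Delta-\lambda\rho_Z$ is represented by $1-\lambda\Delta_{\overline Z}^{-1}$. Its inverse has norm at most $1+K$. By \eqref{e-poincare}, there is a solution of $(\Delta-\lambda\rho_Z)\varphi=u$ with $\|\varphi\|_{H^2}\le K^C$. Elliptic estimates give $|\varphi|\le M$ on $Z_{K^2}$, where $M\le K^C$. We bound $\varphi$ elsewhere with two barriers.

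In a cusp of width $k\le3K$, comparison with the Poincar\'e metric of the filled cusp gives
\[\rho_Z\le\Big(\frac{2\pi y/k}{\sinh(2\pi(y-1)/k)}\Big)^2\le\frac{K^2}y\qquad(y\ge K^2).\]
So $F=2-K^2/y$ satisfies $\Delta F\ge\lambda\rho_ZF$ on $y\ge K^2$.

Near an ideal vertex that is not a cusp, $B$ is a strip $\{|x|\le k/2,\ y>1\}$ with $k\le3K$. Remove $\{|z|>K^2\}$ from each such strip, and call the rest of $B$ by $\mathcal C$. This set is connected, locally convex and carries $\pi_1(Z)$, so its preimage in $\H$ is convex. It contains $D$. Its boundary has length at most $K^C$ and height at most $K^2$. Outside $\mathcal C$, the distance $d$ to $\mathcal C$ satisfies $-\Delta d\ge\tanh d$ weakly. Hence $F=\cosh^{-s}d$ satisfies $\Delta F\ge s(1-s)F$ for every $s>0$. Take $s=\frac12+K^{-1/2}$, so that $F\in H^1$ and $\Delta F\ge\lambda\rho_ZF$.

On both regions the Dirichlet spectrum lies in $[\frac14,\infty)$, by the positive supersolutions $y^{1/2}$ and $\cosh^{-1/2}d$. Testing against $(\pm\varphi-MF)_+$ therefore gives $|\varphi|\le MF$ on each of them. Thus $|\varphi|\le2M$ in the cusps, whose total width is at most $3K$. Outside $\mathcal C$ we get $\varphi^2\le CM^2\sum_ie^{-2sd(z_i,\cdot)}$, where $(z_i)$ is a $1$-net of $\partial\mathcal C$ with at most $K^C$ points. Lifting to $\H$ and using Lemma \ref{l-horo}, we obtain
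\[\int_{\partial Z_y}\varphi^2ds\le K^C/y\qquad(y\ge2K^2).\]
Let $\varphi_0=\theta(\hgt/Y)\varphi$, where $\theta$ is smooth, equals $1$ on $[0,\frac14]$ and vanishes on $[\frac12,\infty)$. By the last bound and Caccioppoli's inequality, the error in the equation has norm at most $K^CY^{-1/2}$. Take $Y$ to be a large power of $K$.
\end{proof}

\begin{proposition}\label{p-deloc}
There is a constant $C_2\ge4$ with the following property. Assume \eqref{e-nonres} and $n\ge K^{C_2}$. There is a patch $B^+$ with $B[\log K]\subset B^+\subset Z$ and $|B^+|\le K^{C_2}$ such that, conditionally on $\sigma$ containing a prescribed labelled copy of $B^+$, the following holds outside an event of probability at most $2e^{-K}$. If $S$ is connected with at most $K$ cusps, then every eigenfunction $\psi$ of $\overline S$ with eigenvalue $\mu$ satisfies
\[\Big|\int_D\psi\Big|\le K^{-1}+K^{C_2}|\mu-\lambda|.\]
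\end{proposition}
\begin{proof}
Take $Y$ and $\varphi_0$ from Lemma \ref{l-green}. We choose $q,R_1,\beta,R_2$ below, in this order. Each of $q,e^{R_1},\beta^{-1},e^{R_2}$ is at most a fixed power of $K$.

\emph{Step 1: a local formula.} Let $P$ be the union of two adjacent Farey triangles, truncated at height $Y$. Each side $a$ in a tiled surface $X$ determines a local isometry $P\to X_Y$, which sends the first triangle to that of $a$ and the diagonal to $a$. Pushing forward and summing gives an operator
\[\mathcal S:\bigoplus_aH_0^2(P)\to H^2_0(X_Y)\]
of norm at most $C$. The partition $(\chi_a)$ shows that $\varphi_0=\mathcal Sv_0$ on $Z$, with $\|v_0\|\le K^C$. Choose an integer $q\ge K^4\|v_0\|^2+\|\varphi_0\|+1$.

By Proposition \ref{p-compare}, we may choose $R_1\ge\log K$ so that $1-\rho_Z\le K^{-2}/q$ outside $B_1=B[R_1]$. On any $X$ containing $B_1$, let $\tilde\rho$ equal $\rho_Z$ on $B_1$ and $1$ elsewhere. Put $\mathcal L=\kappa(\Delta-\lambda\tilde\rho)\mathcal S$, with values in $L^2(X_Y)$. The constant $\kappa>0$ is chosen so that $\|\mathcal L\|\le1$. Define
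\[\varphi_X=\kappa\,\mathcal S\mathcal L^*\sum_{j<q}(1-\mathcal L\mathcal L^*)^ju,\qquad r_X=(1-\mathcal L\mathcal L^*)^qu.\]
Then
\begin{equation}\label{e-approx}
(\Delta-\lambda\tilde\rho)\varphi_X=u-r_X,\qquad\|\varphi_X\|_{H^2}\le Cq,\qquad\|r_X\|\le C.
\end{equation}
On $Z$ we have $\|u-\kappa^{-1}\mathcal Lv_0\|\le2K^{-2}$. Since $\|(1-\mathcal L\mathcal L^*)^q\mathcal L\|\le q^{-1/2}$, it follows that $\|r_Z\|\le CK^{-2}$.

Let $\beta$ be a sufficiently large negative power of $Y$. At most $Cq^4\beta^{-4}$ triangles have $\|\varphi_Z\|_{H^2(T)}\ge\beta^2/q$, and each lies within $Cq$ steps of $B$. Join them to $B_1$ by shortest paths to obtain a patch $B_2$. For $X$ containing $B_2$, set
\[F_1(X)=\|r_X\|^2,\qquad F_2(X)=\sum_{T\notin B_2}\|\varphi_X\|^4_{H^2(T)}.\]
Then $0\le F_i\le Cq^4$ for every $X$, while $F_1(Z)\le CK^{-4}$ and $F_2(Z)\le C\beta^4$. Finally, put $B^+=B_2[R_2]$. By Proposition \ref{p-compare}, we may take $R_2$ so large that
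\begin{equation}\label{e-weights}
|\tilde\rho-\rho_S|\le2K^{-2}/q\quad\text{on }(B_2)_Y
\end{equation}
whenever $S$ is connected, contains $B^+$ and has at most $K$ cusps.

\emph{Step 2: the polynomial method.} We claim that, conditionally on $B^+$,
\begin{equation}\label{e-poly}
|\E F_i(S)-F_i(Z)|\le K^C/n\qquad(i=1,2).
\end{equation}
The operator $\mathcal L$ is affine in the variables $1_{\{a,b\}\in\sigma}$, and such a variable only links the triangles of $a$ and $b$. Expand $F_i$ in these variables. Each monomial has degree at most $q'=Cq$, and its edges are connected to $B^+$. Its coefficient depends neither on $n$ nor on the labels outside $B^+$. Hence
\[F_i(X)=\sum_Hc_H\,1_{\{\text{the copy of }B^+\text{ in }X\text{ extends to a copy of }H\}},\]
both for $X=S$ and for $X=Z$. Here $H$ runs over the connected configurations obtained from $B^+$ by adding $v$ triangles and $e$ edges, with $v\le e\le q'$. If $B^+$ has $e_0$ edges, the extension exists in $S$ with probability
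\[\frac{\prod_{0\le j<v}(6n-3|B^+|-3j)}{\prod_{0\le j<e}(6n-2e_0-2j-1)}.\]
As $n\to\infty$ this tends to $1_{v=e}$, which is the indicator that the extension exists in $Z$. Therefore $\E F_i(S)=p(1/n)/g(1/n)$, where
\[g(x)=\prod_{0\le j<q'}\Big(1-\frac{2e_0+2j+1}6x\Big),\qquad\deg p\le q',\qquad p(0)=F_i(Z).\]

Let $n_0\ge4q'^2$ be an integer whose size is a large power of $K$. Then $|p(1/m)|\le Cq^4$ for all integers $m\ge n_0$. These points $1/m$ are $n_0^{-2}$-dense in $I=[0,1/n_0]$. The Markov brothers' inequality says that $\sup_I|p'|\le2q'^2n_0\sup_I|p|$. It first gives $\sup_I|p|\le Cq^4$, and then $\sup_I|p'|\le K^C$. Since $|g(1/n)-1|\le K^C/n$, this proves \eqref{e-poly}.

Consequently, if $C_2$ is large, the event
\[\mathcal A=\Big\{\|r_S\|\le CK^{-2},\ \max_{T\notin B_2}\|\varphi_S\|_{H^2(T)}\le C\beta\Big\}\]
has conditional probability at least $\frac12$.

\emph{Step 3: regluing.} Apply Lemma \ref{l-tal} with $t=K$ to the sides that are not paired in $B^+$. Use the weights $\alpha_e=\sum_{T\sim e}\|\psi\|_{L^2(T)}$, whose $\ell^2$ norm is at most $C$. We get $\sigma'\in\mathcal A$, with surface $S'$, such that $E=\sigma\setminus\sigma'$ has weight at most $C\sqrt K$. No triangle of $B_2$ has a side in $E$.

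Write $\zeta=\zeta_E$ and $\varphi=\varphi_{S'}$. Then $\zeta\varphi$ is a compactly supported $H^2$ function on $S$, so $\langle\psi,(\Delta-\mu\rho_S)\zeta\varphi\rangle=0$. Since $\zeta u=u$, \eqref{e-approx} gives
\[|\langle\psi,u\rangle|\le\|r_{S'}\|+|\langle\psi,[\Delta,\zeta]\varphi\rangle|+\|(\tilde\rho-\rho_S)\zeta\varphi\|+Cq|\mu-\lambda|.\]
The first term is at most $CK^{-2}$, and the second is at most $CY^2\beta\sqrt K$. By \eqref{e-weights}, the patch $B_2$ contributes at most $CK^{-2}$ to the third. Outside $B_2$ we have $\tilde\rho=1$, and $|\varphi|\le Y^C\beta$ by the Sobolev inequality on $T_Y$. By \eqref{e-area}, this region contributes at most $Y^C\beta\sqrt{2\pi K}$. With our choice of $\beta$, the first three terms add up to at most $CK^{-2}\le K^{-1}$.
\end{proof}

\subsection{Exploring the surface}
\begin{proposition}\label{p-structure}
For every $r\ge1$ there is $c_r\in(0,1)$ such that, with $\epsilon=n^{-c_r}$, the following holds outside an event of probability $O_r(n^{-r-1/2})$. If $S$ is connected, then it has at most $1/\epsilon$ cusps, and
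\begin{enumerate}
\item every triangle lies in a $\log(1/\epsilon)$-isolated patch of excess at most $r$;
\item every eigenvalue of $\overline S$ in $(0,\frac14-\epsilon]$ is within $\epsilon^2$ of an eigenvalue of $\overline{Z_B}$, for some $\log(1/\epsilon)$-isolated patch $B$ of excess at most $r$.
\end{enumerate}
For large $n$, the exceptional event is covered by one event of probability at most $e^{-1/(4\epsilon)}$ and a family of events $\{M\subset\sigma\}$. Each $M$ has at most $\sqrt n$ edges, and the probabilities in this family sum to $O_r(n^{-r-1/2})$.
\end{proposition}
\begin{proof}
Put $\gamma=\frac1{4r+12}$, $K_0=\epsilon^{-C_1-3}$ and $K_{j+1}=K_j^{C_2}$. Choose $c_r$ so small that Proposition \ref{p-local} applies and $K_{r+3}\le n^\gamma$. For each triangle $T$, each cell $D\subset T$ and each $\lambda\in n^{-\gamma}\mathbb Z\cap[0,\frac14-\epsilon]$, we run an exploration starting from $B_0=T$. There are at most $2n^{1+2\gamma}$ explorations.

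At stage $j$, the exposed edges form a connected configuration $B_j$ with $|B_j|\le K_j$ and $\ex(B_j)=j-1$. If $B_j$ has no free side, then $S$ is disconnected and we stop. Call the stage \emph{resonant} if $\textnormal{dist}(\lambda,\Spec\overline{Z_{B_j}})<1/K_j$. In that case put $B_j^+=B_j[\log K_j]$. Otherwise take $B_j^+$ from Proposition \ref{p-deloc}, with $K=K_j$.

Expose the images in $S$ of the remaining edges of $B_j^+$ one at a time, keeping the exposed part connected. If each edge leads to a new triangle, we stop. Otherwise, let $B_{j+1}$ consist of everything exposed up to and including the first edge that leads to an old triangle. We abandon the exploration if it reaches stage $r+2$.

Given the past, each stage is followed by another with probability at most $Cn^{2\gamma-1}$. So the expected number of abandoned explorations is
\[O_r\big(n^{1+2\gamma+(2\gamma-1)(r+2)}\big)=O_r(n^{-r-1/2}).\]
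The possible outcomes $B_{r+2}$ are the sets $M$ of the statement.

An exploration stops with a given possible outcome $B_j^+$ exactly when $\sigma$ contains that labelled patch. Hence Proposition \ref{p-deloc} applies when the last stage is not resonant. We discard its exceptional events, that of Proposition \ref{p-local}, and the event that $S$ has more than $1/\epsilon$ cusps. By Lemma \ref{l-basic}, their total probability is at most $e^{-1/(4\epsilon)}$.

On the remaining event, every exploration of a connected $S$ ends with an isolated patch. This proves (1). For (2), let $\psi$ have eigenvalue $\mu\in(0,\frac14-\epsilon]$. Choose $D$ with $|\int_D\psi|\ge\epsilon^{C_1}$, and $\lambda$ with $0\le\mu-\lambda\le n^{-\gamma}$. If the last stage $j$ of this exploration were not resonant, we would have
\[\Big|\int_D\psi\Big|\le K_j^{-1}+K_{j+1}n^{-\gamma}\le2/K_0<\epsilon^{C_1}.\]
So it is resonant, and $\mu$ is within $2/K_0\le\epsilon^2$ of a point of $\Spec\overline{Z_{B_j}}$. That point is below $\frac14$, so it is an eigenvalue.
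\end{proof}

\section{Tails of the spectral gap}\label{s-proof}
\subsection{The bottom of the spectrum of a model}
The \emph{$L$-ball} at a triangle consists of the triangles within $L$ steps of it and all edges of those within $L-1$ steps. Tiled surfaces with a marked triangle \emph{converge} if, for every $L$, their $L$-balls are eventually the same. Every sequence of marked models of excess at most $r$ has a convergent subsequence. The limit is infinite and its patches have excess at most $r$, so it is again such a model.

\begin{lemma}\label{l-compact}
Let $Z_j$ be models of excess at most $r$.
\begin{enumerate}
\item If $Z_j\to Z$, then $\rho_{Z_j}\to\rho_Z$ locally uniformly and $\limsup\lambda_0(Z_j)\le\lambda_0(Z)$.
\item Suppose also that $Z_j=Z_{B_j}$, with the marked triangle in $B_j$. Suppose that $B_j$ is $c_r\log n_j$-isolated in a connected surface $S_j$ with $2n_j\to\infty$ triangles and at most $\log^2n_j$ cusps. Then $\limsup\lambda_1(\overline{S_j})\le\lambda_0(Z)$.
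\item If $\lambda_0(Z_j)\to\lambda<\frac14$, then for suitable marked triangles a subsequence converges to a model $Z$ with $\lambda_0(Z)=\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Write $Z=Z_B$. Then $B$ is $R_j$-isolated in $Z_j$ with $R_j\to\infty$, and $Z_j$ has at most $r+1$ cusps. Apply Proposition \ref{p-compare} and \eqref{e-bottom}.

(2). By the same proposition, $\rho_{S_j}\to\rho_Z$ locally uniformly. Move a test function in \eqref{e-bottom} to $\overline{S_j}$ and subtract its mean. The effect of the subtraction tends to zero, since the area tends to infinity.

(3). Let $\psi_j$ be the normalized ground states, and fix a large $Y$ with $Y^{-1/3}\le\frac12(\frac14-\lambda)$. By \eqref{e-discard}, $\Q_Y(\psi_j)\le\lambda-\frac14+o(1)$. Let $E_j$ consist of the at most $r+1$ edges outside a spanning tree of the dual graph. Then $\zeta_{E_j}\psi_j$ can be moved to $\H_Y$ and extended by zero. Proposition \ref{p-plane} and \eqref{e-cut} show that $\|\psi_j\|_{H^1(T_Y)}$ is bounded below for some triangle $T$, which we mark.

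By (1) and elliptic estimates, a subsequence converges in $C^1_{\rm loc}$ to a nonzero $\psi\in H^1(Z)$ with $\Delta\psi=\lambda\rho_Z\psi$. So $\lambda_0(Z)\le\lambda$, and (1) gives equality.
\end{proof}

As usual, we record the left and right turns of a reduced path in the dual graph by $\mathsf L=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\mathsf R=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. A closed path with word $\mathsf L^k$ or $\mathsf R^k$ goes around a cusp. Any other cyclically reduced closed path, with word $w$, is homotopic to a geodesic of length $2\operatorname{arccosh}(\frac12\operatorname{tr}w)$.

\begin{lemma}\label{l-finite}
Only finitely many models of excess $1$ have $\lambda_0<\frac14$, and none of them has a cusp.
\end{lemma}
\begin{proof}
If $Z$ has a cusp, then $\pi_1(\overline Z)$ has rank at most one, so $\lambda_0(Z)=\frac14$. Assume that $Z$ has no cusp. The dual graph of its core has two trivalent vertices and three chains of edges. Elements of $\pi_1(Z)$ are reduced closed paths at a trivalent vertex.

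Split the word of such a path into maximal runs of equal turns, of lengths $a_1,\dots,a_p$. The largest entry of its matrix is at least $\prod a_i$, and at least the $p$-th Fibonacci number. So the displacement $d$ of a lift of the center of the base triangle satisfies
\[d+C\ge c\sum_i\log(1+a_i).\]
A run cannot repeat a directed edge, as there is no cusp. Hence it meets at most eight traversals of chains. The runs meeting one traversal of a chain with $\ell$ edges have $\sum\log(1+a_i)\ge\log\max(\ell,2)$. It follows that
\[e^{-d/2}\le C\prod_{\text{traversals}}(1+\ell)^{-c}.\]

Remove the longest chain, of length $\ell_*$. Each remaining component has at most one cycle, so it carries a bounded number of reduced paths with any given number of traversals. These paths have total weight at most $C$. Therefore $\sum e^{-d/2}\le C\sum_{j\ge0}(C\ell_*^{-c})^j$, which is finite for large $\ell_*$. Thus $\delta\le\frac12$ for all but finitely many cores.
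\end{proof}

\begin{lemma}\label{l-example}
There is a model of excess $1$ with $\lambda_0<\frac14$ and no nontrivial automorphism. Moreover, $\inf\Sigma=0$.
\end{lemma}
\begin{proof}
For odd $i$, take a tiled surface with $2i$ triangles and one cusp. Cut one edge and insert a triangle. This gives a core of excess $i$ with exactly one free side, hence with no nontrivial automorphism. Its boundary word is $\mathsf L^{6i+1}\mathsf R$. So its model has no cusp, a convex core of area $2\pi i$, and one funnel with boundary length $\ell=2\operatorname{arccosh}(3i+\frac32)$.

Let $f=\cosh^{-s}t$, where $t$ is the distance to the convex core. For $s=1$ the Rayleigh quotient is $O(\ell/i)$, which tends to $0$. As $s\downarrow\frac12$,
\[\int\Big(|\nabla f|^2-\frac{f^2}4\Big)=\ell\int_0^\infty\Big(s^2\tanh^2t-\frac14\Big)\cosh^{1-2s}t\,dt-\frac{\pi i}2\longrightarrow\frac{\ell-2\pi i}4.\]
For $i=1$ this is negative, since $\ell<2\log9<2\pi$.
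\end{proof}

\subsection{Proofs of Theorems \ref{mt-1}, \ref{mt-2} and \ref{mt-3}}
Call $S$ \emph{$r$-good} if it satisfies the conclusions of Proposition \ref{p-structure} and has at most $\log^2n$ cusps. This fails with probability $O(n^{-r-1/2})$.

\begin{proof}[Proof of Theorem \ref{mt-2}]
Fix $r$. Since $\lambda\notin\Sigma$, Lemma \ref{l-compact}(3) shows that the values of $\lambda_0$ on models of excess at most $r$ do not accumulate at $\lambda$. So for large $n$ we have:
\begin{itemize}
\item[$(\star)$] if $S$ is connected and $r$-good, and $\lambda_1(\overline S)\le\lambda$, then $S$ contains a $c_r\log n$-isolated patch $B$ with $\ex(B)\le r$ and $\lambda_0(Z_B)<\lambda$.
\end{itemize}

(1). Call an $L$-ball \emph{forcing} if it occurs in a model of excess at most $r$, and every such model containing it has $\lambda_0<\lambda$. A forcing ball has excess at least $1$, since it occurs in its own model.

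There is an $L$ such that every model of excess at most $r$ with $\lambda_0<\lambda$ contains a forcing $L$-ball. Otherwise, take a counterexample $Z_L$ for each $L$. By Lemma \ref{l-compact}(3), a subsequence converges to a model $Z$ with $\lambda_0(Z)\le\lambda$, and the inequality is strict because $\lambda\notin\Sigma$. By Lemma \ref{l-compact}(1), some ball at the marked triangle of $Z$ is forcing. Then the $L$-ball of $Z_L$ is forcing for large $L$ in the subsequence, a contradiction.

Let $S$ be connected and $r$-good, with $n$ large. We claim that $\lambda_1(\overline S)\le\lambda$ if and only if $S$ contains a forcing $L$-ball. In one direction, the model in $(\star)$ contains a forcing $L$-ball. This ball has a cycle, so it meets $B$, and by isolation it occurs in $S$.

Conversely, suppose that a sequence of such surfaces contains forcing $L$-balls but has $\lambda_1>\lambda$. Put the centers in isolated patches by Proposition \ref{p-structure}(1), and pass to a limit $Z$ of their models. Then $Z$ contains a forcing ball, so $\lambda_0(Z)<\lambda$. This contradicts Lemma \ref{l-compact}(2).

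By Lemma \ref{l-basic}(2), with probability $1-O(n^{-r-1})$ the surface is connected or has a component with at most $2r$ triangles. So, up to probability $O(n^{-r-1/2})$, the event $\{\lambda_1\le\lambda\}$ equals $\{N\ge1\}$. Here $N$ counts the copies in $S$ of a fixed finite list of connected configurations, each of excess at least $1$.

By \eqref{e-count}, each $\E\binom Nj$ is, for large $n$, a rational function of $n$ with rational coefficients. Any $j$ distinct copies include at least $j/C'$ disjoint ones, where $C'$ depends only on the list. Every component of their union has positive excess, and one containing $i$ disjoint copies has excess at least $2i-1$. Hence $\E\binom Nj=O_j(n^{-\lceil j/C'\rceil})$. The Bonferroni inequalities now give an expansion with error $O(n^{-r-1/2})$. As $r$ is arbitrary, (1) follows.

(2). By Lemma \ref{l-example}, there are models with $\lambda_0\le\lambda$. Let $r\ge1$ be their least excess, and let $\mathcal Z$ be the set of those with excess $r$. Any sequence in $\mathcal Z$ has a subsequence converging to a model $Z$ with $\lambda_0(Z)\le\lambda$, which must have excess $r$. Its terms eventually contain the core of $Z$ and have the same excess, so they equal $Z$. Hence $\mathcal Z$ is finite.

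Let $N$ now count the copies of the cores of $\mathcal Z$. The union of two distinct copies has excess at least $r+1$, because the dual graph of a core has no leaf. By \eqref{e-count},
\[\Prob(N\ge1)=\frac1{(6n)^r}\sum_\Lambda\frac1{a(\Lambda)}+O(n^{-r-1}).\]
If $S$ is connected and $r$-good, then for large $n$ we have $\lambda_1(\overline S)\le\lambda$ exactly when $N\ge1$. One direction is $(\star)$. For the other, take an isolated patch containing a triangle of the core of $Z\in\mathcal Z$. Its model contains that core and has excess at most $r$, so it equals $Z$. Lemma \ref{l-compact}(2) then applies.

It remains to exclude disconnected surfaces. Condition on a given set of $2i\le n$ triangles being glued only among themselves. This part can contain a patch of excess $r$ only if $i>r$. So \eqref{e-count} bounds the conditional expectation of $N$ by $O(n^{-r}+1_{i>r})$. Summing against $\binom ni^{-1}$ shows that $\Prob(N\ge1,\ S\text{ disconnected})=O(n^{-r-1})$.
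\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-1}]
Let $\mathcal Z$ be the set of models of excess $1$ with $\lambda_0<\frac14$. By Lemma \ref{l-finite}, it is finite and corresponds to the conjugacy classes in the statement. Lemma \ref{l-example} gives $\mathfrak c\ge\frac5{36}+\frac16=\frac{11}{36}$.

Take $c=c_1$ from Proposition \ref{p-structure}. Suppose that $S$ is connected and $1$-good, with $\lambda_1(\overline S)\le\frac14-n^{-c}$. Then $S$ contains a patch of excess at most $1$ whose model has $\lambda_0<\frac14$. Models of smaller excess have $\lambda_0=\frac14$, so $S$ contains the core of a member of $\mathcal Z$. By \eqref{e-count} and Lemma \ref{l-basic},
\[\Prob\big(\lambda_1(\overline S)\le\tfrac14-n^{-c}\big)\le\frac{\mathfrak c}n+O(n^{-3/2}).\]

Choose $\epsilon_0>0$ so that $\frac14-\epsilon_0\notin\Sigma$ and $\frac14-\epsilon_0>\max_{\mathcal Z}\lambda_0$. Theorem \ref{mt-2}(2) and Lemma \ref{l-basic} give
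\[\Prob\big(\lambda_1(\overline S)\le\tfrac14-\epsilon_0\big)=\frac{\mathfrak c}n+O(n^{-3/2}).\]
The theorem follows by monotonicity in $\epsilon$.
\end{proof}

For the last theorem we use the lopsided local lemma \cite{ES91}, which applies to uniform pairings by \cite{LMS13}. Let $\mathcal M$ be a family of partial pairings, and write $\Prob(M)$ for $\Prob(M\subset\sigma)$. Suppose that numbers $x_M\in[0,1)$ satisfy
\[\Prob(M)\le x_M\prod(1-x_{M'}),\]
where the product is over the other members $M'$ that share a side with $M$. Then no member occurs with probability at least $\prod_M(1-x_M)$. Moreover, given that no other member occurs, $M$ occurs with probability at most $x_M$.

\begin{proof}[Proof of Theorem \ref{mt-3}]
Take $c=c_1$, $b=c/30$ and $t=n^b$. The event $\mathcal G=\mathcal G_n(b)$ forbids the closed paths with word $\mathsf L^k$ or $\mathsf R^k$ for $k\le t$, and certain closed paths whose words use both letters and have trace at most $t$. All these matrices have entries at most $t^2$. A word is determined by its matrix, and its length is at most the sum of the entries. So there are $O(t^8)$ forbidden words, each of length at most $4t^2$.

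Let $\mathcal M$ consist of the partial pairings traced by the forbidden paths. The path from a given side with a given forbidden word closes only if it returns to an old triangle. This has probability $O(t^4/n)$. The forbidden paths are closed under rotation and reversal, so the sum of $\Prob(M)$ over the members containing a given side is $O(t^{12}/n)$.

Hence the local lemma applies with $x_M=2\Prob(M)$. It still applies after adding any one partial pairing $M_0$ with at most $\sqrt n$ edges. We obtain
\[\Prob(\mathcal G)\ge e^{-Ct^{12}},\qquad\Prob(M_0\mid\mathcal G)\le2\Prob(M_0).\]
Since $t^{12}=n^{2c/5}$, the exceptional event of Proposition \ref{p-structure} for $r=1$ has conditional probability $O(n^{-3/2})$.

On $\mathcal G$ there is no component with two triangles. Use the second bound for components with at most $\sqrt n$ edges, and the first for larger ones. Lemma \ref{l-basic}(2) then shows that $S$ is disconnected with conditional probability $O(n^{-2})$. For large $n$, the event $\mathcal G$ also excludes the finitely many cores of Lemma \ref{l-finite}, since each carries a closed geodesic. As in the proof of Theorem \ref{mt-1}, we get $\lambda_1(\overline S)>\frac14-n^{-c}$ with conditional probability $1-O(n^{-3/2})$.

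Finally, on $\mathcal G$ the cusps are bounded by disjoint embedded horocycles whose lengths tend to infinity. By Brooks \cite[Lemma 3.1]{Bro99}, every closed geodesic of $\overline S$ is then homotopic to the image of a closed geodesic of $S$ that is longer by a factor at most $1+o(1)$. Hence $\textnormal{sys}(\overline S)\ge\frac b2\log n$ for large $n$.
\end{proof}

\appendix
\section{Proofs of Lemma \ref{l-horo} and Proposition \ref{p-plane}}
We use the estimate
\begin{equation}\label{e-dist}
e^{-d(z,w)}\asymp\frac{\im z\,\im w}{a^2},\qquad a=\max(|\re(z-w)|,\im z,\im w).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l-horo}]
Move $h$ to $\{y=Y\}$ by an element of $\Gamma$, and let $y_h$ be the imaginary part of the image of $m$. By \eqref{e-dist},
\[I(h)\le C\int_{\mathbb R}\Big(\frac{y_hY}{x^2+(y_h+Y)^2}\Big)^{1+\eta}\frac{dx}Y\le C\min\big(1,(y_h/Y)^{1+\eta}\big).\]
This gives the first claim. Every other $h$ has $y_h\le1$, and its component of $\{\hgt>1\}$ contains a unit disc at distance $\log(1/y_h)+O(1)$ from $m$. These discs are disjoint. So $\sum y_h^{1+\eta}\le C\int_\H e^{-(1+\eta)d(m,\cdot)}\le C/\eta$.
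\end{proof}

\begin{proof}[Proof of Proposition \ref{p-plane}]
Put $\eta=Y^{-1/6}$, $s=\frac12+\eta$ and $\lambda=s(1-s)=\frac14-Y^{-1/3}$.

\emph{Interaction between horocycles.} Let $A$ be the operator on $L^2(\partial\H_Y)$ whose kernel is $e^{-sd(z,w)}$ when $z,w$ lie on different horocycles, and zero otherwise. We claim that
\begin{equation}\label{e-off}
\|A\|\le C\eta^{3/2}.
\end{equation}
We factor the kernel as in Haagerup's inequality \cite{Haa79}. Define
\[\Box_m=\{z:|\re(z-m)|\le\im m,\ \im z\le\im m\},\qquad U(m,z)=e^{-sd(m,z)}1_{z\in\Box_m}.\]
With $a$ as in \eqref{e-dist}, the points $m$ with $2a\le\im m\le4a$ and $|\re(m-z)|\le a$ form a set of area $\frac12$, and for them $z,w\in\Box_m$. Hence $e^{-sd(z,w)}\le C\int_\H U(m,z)U(m,w)\,dm$.

Write $U=U_0+U_1$, where $U_0$ is the part for which $m$ and $z$ lie in the same component of $\{\hgt>1\}$. If $z,w$ lie on different horocycles, then $U_0(m,z)U_0(m,w)=0$. Regarding $U_i$ as operators $L^2(\partial\H_Y)\to L^2(\H)$, we get $\|A\|\le C\|U_1\|(\|U_0\|+\|U_1\|)$.

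For each $z$ we have $\int_{\{m:\,z\in\Box_m\}}e^{-\eta d(m,z)}dm\le C/\eta$. Split $2s=(1+\eta)+\eta$, and apply the Cauchy-Schwarz inequality and Lemma \ref{l-horo}. This gives $\|U_0\|^2\le C/\eta$ and $\|U_1\|^2\le C/(\eta^2Y)$, which proves \eqref{e-off}.

\emph{One horocycle.} Write $\mathcal E_\Omega(f)=\int_\Omega(|\nabla f|^2-\lambda f^2)$. The least value of $\mathcal E$ on a horoball with boundary values $g$ is $\langle g,Ng\rangle$, where $N$ is a Fourier multiplier in arc length. The identity \eqref{e-square} with $a=1-s$ gives $N(\xi)\ge s-1$. Normalizing the horocycle to $y=1$, the test function $e^{-(1+|\xi|)(y-1)}$ gives $N(\xi)\le C(1+|\xi|)$.

Outside the horoball, \eqref{e-square} with $a=s$ gives $\mathcal E\ge s\|g\|^2$. So $\mathcal E_\H(f)\ge\langle g,Mg\rangle$, where $M=N+s\ge2\eta$. Let $G$ be the Green kernel of $\Delta-\lambda$ on $\H$. By duality, every density $h$ on a single horocycle satisfies
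\begin{equation}\label{e-diag}
\langle h,Gh\rangle\le\langle h,M^{-1}h\rangle.
\end{equation}

\emph{Conclusion.} Let $f$ be real, smooth and compactly supported on $\H_Y$, with boundary values $g$. Put $h=Mg$ on each horocycle. We may write $h=g_0+g_1'$ with $\|g_0\|+\|g_1\|\le C\|g\|$. At distance at least $1$, the kernel $G$ and its derivatives of order at most one in each variable are $O(e^{-sd})$, uniformly in $s\in[\frac12,1]$. Use \eqref{e-diag} on each horocycle. Between different horocycles, integrate by parts and use \eqref{e-off}. This gives
\[\langle h,Gh\rangle\le\langle g,Mg\rangle+C\eta^{3/2}\|g\|^2.\]
Every $H^1$ extension $\tilde f$ of $f$ to $\H$ satisfies $\mathcal E_\H(\tilde f)\ge2\langle h,g\rangle-\langle h,Gh\rangle$. Minimizing over the extensions, we get
\[\mathcal E_{\H_Y}(f)+\langle g,Ng\rangle\ge\langle g,Mg\rangle-C\eta^{3/2}\|g\|^2.\]
Hence $\mathcal E_{\H_Y}(f)\ge(\frac12+\eta-C\eta^{3/2})\|g\|^2\ge\frac12\|g\|^2$ for large $Y$. This is the required inequality, and it extends to $H^1(\H_Y)$ by density.
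\end{proof}

\begin{thebibliography}{MPvH25}
\bibitem[AKV02]{AKV02} N. Alon, M. Krivelevich and V. Vu, \emph{On the concentration of eigenvalues of random symmetric matrices}, Israel J. Math. 131 (2002).
\bibitem[AM25]{AM25} N. Anantharaman and L. Monk, \emph{Friedman-Ramanujan functions in random hyperbolic geometry and application to spectral gaps II}, arXiv:2502.12268.
\bibitem[BHY19]{BHY19} R. Bauerschmidt, J. Huang and H.-T. Yau, \emph{Local Kesten-McKay law for random regular graphs}, Comm. Math. Phys. 369 (2019).
\bibitem[Bea68]{Bea68} A. F. Beardon, \emph{The exponent of convergence of Poincar\'e series}, Proc. London Math. Soc. 18 (1968).
\bibitem[Ber16]{Ber16} N. Bergeron, \emph{The spectrum of hyperbolic surfaces}, Springer, 2016.
\bibitem[Bro99]{Bro99} R. Brooks, \emph{Platonic surfaces}, Comment. Math. Helv. 74 (1999).
\bibitem[BM04]{BM04} R. Brooks and E. Makover, \emph{Random construction of Riemann surfaces}, J. Differential Geom. 68 (2004).
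\bibitem[Bus84]{Bus84} P. Buser, \emph{On the bipartition of graphs}, Discrete Appl. Math. 9 (1984).
\bibitem[CGTV24]{CGTV24} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, \emph{A new approach to strong convergence}, arXiv:2405.16026.
\bibitem[ES91]{ES91} P. Erd\H{}os and J. Spencer, \emph{Lopsided Lov\'asz local lemma and Latin transversals}, Discrete Appl. Math. 30 (1991).
\bibitem[Fri08]{Fri08} J. Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. 195 (2008).
\bibitem[FK19]{FK19} J. Friedman and D. Kohler, \emph{On the relativized Alon second eigenvalue conjecture VI: sharp bounds for Ramanujan base graphs}, arXiv:1911.05775.
\bibitem[Haa79]{Haa79} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979).
\bibitem[HSW26]{HSW26} Y. He, T. Sun and Y. Wu, \emph{Ramanujan hyperbolic surfaces of large genus}, arXiv:2612.50608.
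\bibitem[HMT25a]{HMTcov} W. Hide, D. Macera and J. Thomas, \emph{Spectral gap with polynomial rate for random covering surfaces}, preprint, 2025.
\bibitem[HMT25b]{HMT25} W. Hide, D. Macera and J. Thomas, \emph{Spectral gap with polynomial rate for Weil-Petersson random surfaces}, preprint, 2025.
\bibitem[HM23]{HM23} W. Hide and M. Magee, \emph{Near optimal spectral gaps for hyperbolic surfaces}, Ann. of Math. 198 (2023).
\bibitem[Hub74]{Hub74} H. Huber, \emph{\"Uber den ersten Eigenwert des Laplace-Operators auf kompakten Riemannschen Fl\"achen}, Comment. Math. Helv. 49 (1974).
\bibitem[LP82]{LP82} P. Lax and R. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. 46 (1982).
\bibitem[LP23]{LP23} M. Liu and B. Petri, \emph{Random surfaces with large systoles}, preprint, 2023.
\bibitem[LMS13]{LMS13} L. Lu, A. Mohr and L. Sz\'ekely, \emph{Quest for negative dependency graphs}, in Recent advances in harmonic analysis and applications, Springer, 2013.
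\bibitem[MPvH25]{MPvH25} M. Magee, D. Puder and R. van Handel, \emph{Strong convergence of uniformly random permutation representations of surface groups}, preprint, 2025.
\bibitem[Par26]{Par26} F. Parraud, \emph{The tail probability of the norm of polynomials in random permutations}, arXiv:2612.40313.
\bibitem[SW25]{SW25} Y. Shen and Y. Wu, \emph{Nearly optimal spectral gaps for random Belyi surfaces}, arXiv:2511.02517.
\bibitem[Sul87]{Sul87} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987).
\bibitem[Tal95]{Tal95} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81 (1995).
\end{thebibliography}

\end{document}
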